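\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Trd}{Trd}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{\bf Classification of Manin triples for reductive Lie algebras over fields of characteristic other than 2 and 3}
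\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $k$ be a field of characteristic $p\geq 0$, with separable closure $k_s$, and let $G$ be a connected reductive group over $k$. By a {\bf Manin form} we mean a symmetric $G$-invariant bilinear form $B$ on $\Lie G$ whose kernel is central. We fix one, and denote by $\g$ the quotient of $\Lie G$ by this kernel. For $p=0$, every reductive Lie algebra with a nondegenerate invariant symmetric form arises in this way. For $p>3$, so do $\mathfrak{gl}_n$ and the split simple Lie algebras of classical type, including $\mathfrak{psl}_n$ and $E_8$. A subspace is {\bf Lagrangian} if it equals its orthogonal. A {\bf Manin triple} in $\g$ is given by a pair $(\ii,\ii')$ of complementary Lagrangian subalgebras.

For $k=\C$, the Manin triples were classified by P.~Delorme [D, Th\'eor\`eme 5]. His theorem contains the Belavin--Drinfeld classification of $r$-matrices [BD], and rests on an extension of E.~Karolinsky's description of Lagrangian subalgebras [K]. For real triples in a complex $\g$, [D, Th\'eor\`eme 6] gives normal forms, without uniqueness, provided that on each simple ideal $B$ is a real multiple of the imaginary part of the Killing form. The case where $\ii$ is absolutely simple has been studied over $\R$ in [P], [AJ], and over other fields of characteristic zero, by cohomological methods, in [KKPS], [PS], [KPS], [AP]. We know of no classification in positive characteristic.

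We classify the Manin triples over every field with $p\neq 2,3$, for all $G$ and $B$. New families appear for $p=5$ and $p=7$, and the classification fails for $p=2$ and $p=3$.

A {\bf frame} is a triple $F=(J,N,N')$, where $JN$ and $JN'$ are opposite Borel subgroups with common torus $J$ and unipotent radicals $N,N'$. The opposite frame is $F'=(J,N',N)$. We denote by $\jj,\n,\n'$ the images in $\g$ of the corresponding Lie algebras, by $R$ the root system over $k_s$, and by $\Sigma$ the set of simple roots for $N$.

A Lagrangian subalgebra $\ii$ is called {\bf $F$-standard} if $\ii\cap\n'=0$ and $\ft=\ii\cap\jj$ is Lagrangian in $\jj$. We shall see that then
\[
\ii=\ft\oplus\{x+fx\mid x\in\n\},\qquad f:\n\to\n' \ \text{linear},
\]
and that $\omega(x,y)=B(fx,y)$ is an alternating form on $\n$. Write $\omega=\sum\omega_\mu$ with $\omega_\mu\in E_\mu$, where $E_\mu$ is the space of alternating forms on $\n$ which vanish on $\g^\gamma\times\g^\delta$ unless $\gamma+\delta=\mu$.

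\begin{defi}
The {\bf elementary weights} are the following.
\begin{enumerate}
\item[1)] First kind: $\alpha+\beta$, where $\alpha,\beta\in\Sigma$ lie in different irreducible components of $R$.
\item[2)] Second kind: $(m+1)\alpha+\beta$ and $\alpha+2\beta$, where $\alpha,\beta\in\Sigma$ are joined in the Dynkin diagram by a bond of multiplicity $m$, $\alpha$ is not longer than $\beta$, and $p=2m+1$.
\end{enumerate}
We denote by $E(\ft)$ the sum of the $E_\mu$ over the elementary weights $\mu$ which vanish on $\ft$. These $E_\mu$ are lines. The {\bf coordinates} of $\ii$ are the $c_\mu=\omega_\mu$ for these $\mu$, and we put $c=\sum c_\mu\in E(\ft)$.
\end{defi}

For $p\neq 3$, weights of the second kind exist only for components $B_n,C_n,F_4$ with $p=5$, and $G_2$ with $p=7$.

\begin{theo}
Suppose $k=k_s$ and $p\neq2,3$. Every Lagrangian subalgebra of $\g$ is conjugate under $G(k)$ to an $F$-standard one. The map $\ii\mapsto(\ft,c)$ is a bijection from the set of $F$-standard Lagrangian subalgebras onto the set of pairs with $\ft$ Lagrangian in $\jj$ and $c\in E(\ft)$.
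\end{theo}

A Manin triple $(\ii,\ii')$ is called $F$-standard if $\ii$ is $F$-standard and $\ii'$ is $F'$-standard. We denote by $\ft'$ and $c'\in E'(\ft')$ the invariants of $\ii'$ relative to $F'$.

\begin{theo}
Suppose $p\neq 2,3$. Every Manin triple in $\g$ is standard for exactly one frame, and this frame is defined over $k$. In particular, if $\g$ has a Manin triple, then $G$ is quasi-split.
\end{theo}

\begin{theo}
Suppose $p\neq2,3$, and let $F$ be a frame defined over $k$. The $F$-standard Manin triples in $\g$ correspond bijectively to the quadruples $(\ft,\ft',c,c')$, defined over $k$, such that
\[
\ft,\ft' \text{ are Lagrangian in }\jj,\qquad \jj=\ft\oplus\ft',\qquad c\in E(\ft),\qquad c'\in E'(\ft').
\]
This induces a bijection between the $G(k)$-conjugacy classes of Manin triples and the $J(k)$-orbits of quadruples. The same holds with the adjoint group $G^{ad}$ and its torus $J^{ad}$ in place of $G$ and $J$.
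\end{theo}

The torus fixes $\ft$ and $\ft'$ and scales each coordinate by a character. We call a triple {\bf ordinary} if its coordinates of the second kind are zero. For ordinary triples the orbits can be listed.

\begin{defi}
A {\bf generalized Belavin--Drinfeld datum} is a quadruple $(A,A',\ft,\ft')$. Here $\ft,\ft'$ are complementary Lagrangian subspaces of $\jj\otimes k_s$, and $A$ (resp.\ $A'$) is an involution of a subset of $\Sigma$ such that each $\alpha+A\alpha$ (resp.\ $\alpha+A'\alpha$) is a weight of the first kind vanishing on $\ft$ (resp.\ $\ft'$). The {\bf chains} of the datum are the connected components of the graph on $\Sigma$ with edges $\{\alpha,A\alpha\}$ and $\{\alpha,A'\alpha\}$.
\end{defi}

An ordinary triple has such a datum, in which $A$ and $A'$ record the nonzero coordinates. For a Galois-stable datum and a chain $\pi$, let $k_\pi$ be the fixed field of the stabilizer of $\pi$, and $K_\pi$ the fixed field of its pointwise stabilizer. The chains are paths, so $[K_\pi:k_\pi]\leq2$.

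\begin{theo}
Under the hypotheses of Theorem 3, every Galois-stable datum comes from an ordinary triple over $k$. The $G^{ad}(k)$-conjugacy classes of ordinary triples with this datum form a principal homogeneous set under
\[
\prod_\pi k_\pi^*/\Nm(K_\pi^*),
\]
where $\pi$ runs over representatives of the Galois orbits of chains.
\end{theo}

For $k=\C$ this is Delorme's theorem. For $k=\R$ it classifies the Manin triples in all real reductive Lie algebras, with no condition on the form. We also deduce that, for $p>3$, the Belavin--Drinfeld list of $r$-matrices is complete except in types $B_n,C_n,F_4$ for $p=5$ and $G_2$ for $p=7$, where Theorem 3 supplies the missing solutions. The simplest new triples are in $\mathfrak{sp}_4$ and $G_2$, and there $\ii$ is the Witt algebra.

\begin{theo}
(i) Suppose that $p=3$, that $R$ is simply laced, and that the simple roots are linearly independent on $\jj$ (for instance $G=GL_n$, $SO_{2n}$, $E_7$ or $E_8$). Then the conclusions of Theorems 1, 2 and 3 hold.

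(ii) For $p=2$ and for $p=3$ there exist a field $k$ of characteristic $p$, a group $G$ which is not quasi-split, and a nondegenerate Manin form on $\Lie G$ which admits a Manin triple.
\end{theo}

Thus the hypothesis on $p$ in Theorem 2 cannot be removed. We have no classification for $p=2$, nor for $p=3$ outside the hypotheses of (i).

The proofs in [D] use Lie's theorem and Levi decompositions of arbitrary subalgebras, both of which fail for $p>0$. We replace them by a degeneration in the Grassmannian and a Maurer--Cartan equation. The variety of Lagrangian subalgebras was studied over $\C$ and $\R$ in [EL]. The equation for a graph to be a subalgebra is classical (cf.\ [LWX]), and Lemma 4 is a fragment, valid modulo $p$, of Kostant's computation of $H^2(\n)$ [Ko]. The induction of Section 2 and the fixed point argument in Proposition 1 are adapted from [D]. Chains come from [P], and Theorem 4 is in the spirit of [PS]. The results of [D] and [BD] are not used in the proofs.

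\section{Lagrangian subalgebras}

Until the end of Section 3 we assume $p\neq2,3$. In this section $k=k_s$, the frame $F$ is fixed, and standard means $F$-standard. We write $gx$ for $\mathrm{Ad}(g)x$. A Gothic letter denotes the image in $\g$ of the Lie algebra of the corresponding subgroup.

The kernel of $B$ lies in $\Lie J$ and is killed by the roots. Hence $\g=\n'\oplus\jj\oplus\n$, and each $\mu\in\Z R$ defines a linear form on $\jj$. Let $h_\mu\in\jj$ represent it with respect to $B$, and put $(\mu,\nu)=B(h_\mu,h_\nu)\in k$. For $\gamma>0$ choose $X_\gamma\in\g^\gamma$ and $Y_\gamma\in\g^{-\gamma}$ with $B(X_\gamma,Y_\gamma)=1$, so that $[X_\gamma,Y_\gamma]=h_\gamma$. The coroot $H_\gamma$ is a multiple of this bracket, and $\gamma(H_\gamma)=2$. Therefore
\begin{equation}\label{form}
(\gamma,\gamma)\neq0,\qquad H_\gamma=2h_\gamma/(\gamma,\gamma),\qquad 2(\mu,\gamma)=(\gamma,\gamma)\langle\mu,\gamma^\vee\rangle .
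\end{equation}
So distinct components of $R$ are orthogonal. On each component, $(\ ,\ )$ is a nonzero multiple of the reduction of the Euclidean form for which short roots have square length 2. Chevalley's structure constants are nonzero in $k$, so $[\g^\gamma,\g^\delta]=\g^{\gamma+\delta}$ whenever $\gamma+\delta\in R$.

The trilinear form $\phi(x,y,w)=B([x,y],w)$ is alternating. A Lagrangian subspace is a subalgebra if and only if $\phi$ vanishes on it. Let $\gamma,\delta,\gamma+\delta$ be positive roots, and let $\delta-q'\gamma,\dots,\delta+q\gamma$ be the $\gamma$-string through $\delta$. Invariance of $B$ and the usual $\mathfrak{sl}_2$ formula give
\begin{equation}\label{string}
\phi(X_\gamma,X_\delta,Y_{\gamma+\delta})\,\phi(Y_\gamma,Y_\delta,X_{\gamma+\delta})
=-B([Y_\gamma,[X_\gamma,X_\delta]],Y_\delta)=-\tfrac12\, q(q'+1)(\gamma,\gamma).
\end{equation}

Let $P$ be a parabolic subgroup with unipotent radical $U$. Then $\p^\perp=\fu$, and $\p/\fu$ is the Lie algebra attached to $P/U$ and the induced Manin form. If $\ii$ is a Lagrangian subalgebra of $\g$, the image $\ii_P$ of $\ii\cap\p$ in $\p/\fu$ is again a Lagrangian subalgebra.

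An element of $\jj$ is called regular if no root vanishes on it.

\begin{lem}
(i) Let $\ft$ be Lagrangian in $\jj$. A weight $\mu$ vanishes on $\ft$ if and only if $h_\mu\in\ft$. Two such weights are orthogonal, and $\ft$ contains a regular element.

(ii) If $h\in\jj$ is regular, $n\mapsto nh$ is a bijection from $N'(k)$ onto $h+\n'$, and likewise for $N$.

(iii) If $P$ is parabolic and $\p$ contains a regular element $h$ of $\jj$, then $J\subset P$.
\end{lem}

\begin{proof}
(i) follows from $\ft=\ft^\perp$: no root vanishes on $\ft$, by (\ref{form}), and $k$ is infinite. For (ii), the root subgroup of $\gamma$ moves $h$ by an arbitrary multiple of a root vector, and one solves by induction on the height.

For (iii), the Bruhat decomposition gives $P=nP_0n^{-1}$, where $P_0\supset J$ and $n\in N$ lies in the unipotent radical of the parabolic subgroup opposite to $P_0$. Then $n^{-1}h-h$ lies both in $\p_0$ and in the Lie algebra of that radical. So it is zero, and $n=1$ by (ii).
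\end{proof}

\begin{lem}
Let $\ii$ be a Lagrangian subalgebra.

(i) There exists $g\in G(k)$ such that $g\ii\cap\n'=0$.

(ii) If $\ii\cap\n'=0$, there is a unique $n\in N'(k)$ such that $n\ii$ is standard.
\end{lem}

\begin{proof}
(i) Over an algebraic closure, the closure of the orbit of $\ii$ in the Grassmannian contains a point $V$ fixed by $JN$ ([Bor], 10.4). The space $V$ is isotropic. If $V\cap\n'\neq0$, then $V$ contains some $Y_\gamma$, hence also $[X_\gamma,[X_\gamma,Y_\gamma]]=-(\gamma,\gamma)X_\gamma$. This contradicts isotropy, so $V\cap\n'=0$. The condition on $g$ therefore defines a nonempty open subset of $G$, and $G(k)$ is dense.

(ii) The subalgebra $\mathfrak a=\ii\cap(\jj\oplus\n')$ projects isomorphically onto the Lagrangian subspace $\ii_{JN'}$ of $\jj$, so it is abelian. Choose $x\in\mathfrak a$ whose projection $h$ is regular. Now $n\ii$ is standard if and only if $n\mathfrak a\subset\jj$. This implies $nx=h$. Conversely, if $nx=h$, then $n\mathfrak a$ centralizes $h$ and so lies in $\jj$. Lemma 1 (ii) concludes the proof.
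\end{proof}

\noindent{\em Beginning of the proof of Theorem 1.} Lemma 2 proves the first assertion. We now fix $\ft$, Lagrangian in $\jj$. For an alternating form $\omega$ on $\n$, put $d\omega(x,y,w)=\sum_{cyc}\omega([x,y],w)$.

\begin{lem}
The standard subalgebras with $\ii\cap\jj=\ft$ are the spaces $\ft\oplus\{x+fx\mid x\in\n\}$, where $\omega(x,y)=B(fx,y)$ is alternating, $\omega_\mu=0$ unless $\mu$ vanishes on $\ft$, and
\begin{equation}\label{MC}
d\omega(x,y,w)=\sum_{cyc}B([fx,fy],w),\qquad x,y,w\in\n .
\end{equation}
\end{lem}

\begin{proof}
A standard $\ii$ is stable under a regular element of $\ft$, so it is the sum of $\ft$ and $\ii\cap(\n\oplus\n')$. The latter has the dimension of $\n$ and meets $\n'$ trivially, so it is the graph of a map $f:\n\to\n'$. For a space of this form, isotropy means that $\omega$ is alternating. Stability under $\ft$ is the condition on the $\omega_\mu$, and it gives $\phi(\ft,\ii,\ii)=0$. Finally, $\phi$ vanishes on $\n$ and on $\n'$, so $\phi(x+fx,y+fy,w+fw)=0$ expands to (\ref{MC}).
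\end{proof}

On root vectors of total weight $\mu$, equation (\ref{MC}) reads
\begin{equation}\label{MCmu}
d\omega_\mu=\sum_{\nu+\nu'=\mu}Q(\omega_\nu,\omega_{\nu'}),\qquad Q\ \text{bilinear}.
\end{equation}

\begin{lem}
Let $\mu=\gamma+\delta$ be a sum of two distinct positive roots, with $(\mu,\mu)=0$.

(i) The pair $\{\gamma,\delta\}$ is determined by $\mu$, so $E_\mu$ is a line.

(ii) If $d$ vanishes on $E_\mu$, then $\mu$ is elementary.
\end{lem}

\begin{proof}
By (\ref{form}), $\mu$ is not a root. If $\gamma,\delta$ lie in different components, (i) is clear. Otherwise, let $\gamma$ be at least as long as $\delta$, and let $m$ be the ratio of their square lengths. As $\gamma+\delta\notin R$, the integer $\langle\delta,\gamma^\vee\rangle$ is $0$ or $1$. Accordingly, $(\mu,\mu)$ is $(m+1)(\delta,\delta)$ or $(2m+1)(\delta,\delta)$. Since $m+1\neq0$ in $k$, we get
\begin{equation}\label{acute}
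\langle\delta,\gamma^\vee\rangle=1,\qquad p=2m+1 .
\end{equation}
Thus $\gamma$ has maximal length in its component, and $\langle\mu,\gamma^\vee\rangle=3$. The same holds for the longer root $\gamma'$ of any other decomposition of $\mu$. But if $\gamma'\notin\{\gamma,\delta\}$, both $\langle\gamma,\gamma'^\vee\rangle$ and $\langle\delta,\gamma'^\vee\rangle$ are at most $1$. This proves (i).

For (ii), let $0\neq\omega\in E_\mu$. Suppose $\gamma=\gamma_1+\gamma_2$, with positive roots $\gamma_1,\gamma_2$ different from $\delta$. Then
\[
d\omega(X_{\gamma_1},X_{\gamma_2},X_\delta)=\omega([X_{\gamma_1},X_{\gamma_2}],X_\delta)\neq0,
\]
a contradiction. By symmetry, any decomposition of either of $\gamma,\delta$ as a sum of two positive roots involves the other. So one of least height is simple. Call it $\alpha$, and call the other $\varepsilon$.

We claim that the positive root $\beta=s_\alpha\varepsilon$ is simple. Suppose $\beta=\beta_1+\beta_2$ with $\beta_i$ positive roots. If $\beta_1=\alpha$, then $\mu=s_\alpha\beta_2$ is a root, which is false. If neither $\beta_i$ equals $\alpha$, then $\varepsilon=s_\alpha\beta_1+s_\alpha\beta_2$ is a decomposition into positive roots not involving $\alpha$, which is excluded. Hence $\mu=\alpha+s_\alpha\beta$ with $\alpha,\beta$ simple. Either they lie in different components, or by (\ref{acute}) they are joined by a bond of multiplicity $m$, with $p=2m+1$. In both cases $\mu$ is elementary.
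\end{proof}

\noindent{\em Continuation of the proof of Theorem 1.} Take two distinct solutions $\omega,\tilde\omega$ for the same $\ft$, and let $\mu$ have least height with $\omega_\mu\neq\tilde\omega_\mu$. Then $d(\omega_\mu-\tilde\omega_\mu)=0$ by (\ref{MCmu}), and $(\mu,\mu)=0$ by Lemma 1. So $\mu$ is elementary. This proves that $\ii\mapsto(\ft,c)$ is injective.

Let the {\bf support} $I$ of $\ii$ be the set of simple roots occurring in the weights $\mu$ with $c_\mu\neq0$. If $\omega_\mu\neq0$ and $\mu$ is not elementary, Lemma 4 and (\ref{MCmu}) give $\mu=\nu+\nu'$ with $\omega_\nu,\omega_{\nu'}\neq0$. By induction, $\omega_\mu\neq0$ implies $\mu\in\Z I$. Hence, if $P_I\supset JN$ is the parabolic subgroup whose Levi factor has simple roots $I$,
\begin{equation}\label{support}
\ii\subset\p_I .
\end{equation}

It remains to realize every $c\in E(\ft)$. Two simple roots are called {\bf partners} if their sum is a weight of the first kind vanishing on $\ft$. Let $\Gamma$ be the set of simple roots having a partner. The two weights of the second kind attached to a bond are proportional on $\jj$, because $2((m+1)\alpha+\beta)-(\alpha+2\beta)=p\alpha$. The bond is called {\bf exceptional} if they vanish on $\ft$.

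\begin{lem}
(i) Each $\alpha\in\Gamma$ has a unique partner $A\alpha$. One has $(A\alpha,A\beta)=-(\alpha,\beta)$ for $\alpha,\beta\in\Gamma$, and $A$ is an automorphism of the Dynkin diagram of $\Gamma$.

(ii) An exceptional bond neither meets nor is joined to $\Gamma$ or another exceptional bond.
\end{lem}

\begin{proof}
Let $\alpha,\tilde\alpha$ be partners, and let $\beta,\tilde\beta$ be partners. Then $(\alpha+\tilde\alpha,\beta+\tilde\beta)=0$. If $(\alpha,\beta)\neq0$, the roots $\alpha,\beta$ lie in the same component, so the cross terms $(\alpha,\tilde\beta)$ and $(\tilde\alpha,\beta)$ vanish. The same is true if $(\tilde\alpha,\tilde\beta)\neq0$. In all cases,
\begin{equation}\label{anti}
(\tilde\alpha,\tilde\beta)=-(\alpha,\beta).
\end{equation}
If $\beta,\beta'$ are both partners of $\alpha$, this gives $(\beta,\beta)=(\beta,\beta')=(\beta',\beta')$. So both Cartan integers of $\beta,\beta'$ equal $2$ in $k$. If $\beta\neq\beta'$, one of them is $0$ or $-1$, which is impossible. Thus $A$ is well defined. By (\ref{anti}) it preserves Cartan integers in $k$, and $0,-1,-2,-3$ are distinct in $k$. This proves (i).

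Let $\mu=\alpha+2\beta$ belong to an exceptional bond, and let $\gamma\in\Gamma$. One of $\gamma,A\gamma$ lies outside the component of $\mu$, and $(\mu,\gamma+A\gamma)=0$. Hence $(\mu,\gamma)=0$. On the other hand, $\langle\mu,\alpha^\vee\rangle=2-2m$ and $\langle\mu,\beta^\vee\rangle=3$, while $\mu$ takes the value $-1$ or $-2$ on the coroot of any other root joined to the bond. None of these numbers is zero in $k$. Lastly, a component contains at most one multiple bond.
\end{proof}

\noindent{\em End of the proof of Theorem 1.} Let $c\in E(\ft)$. The {\bf blocks} of $(\ft,c)$ are the exceptional bonds and the sets $C\cup AC$, where $C$ is a connected component of the diagram $\{\alpha\in\Gamma\mid c_{\alpha+A\alpha}\neq0\}$. Note that $C$ and $AC$ lie in different components of $R$. By Lemma 5, distinct blocks are disjoint and are not joined.

For a block $\Delta$, let $\n_\Delta$ and $\n'_\Delta$ be the sums of the root spaces of $\n$ and $\n'$ with roots in $\Z\Delta$. We shall construct an isotropic $\ft$-stable graph $\fv_\Delta$ of a map $\n_\Delta\to\n'_\Delta$, having the prescribed coordinates, on which $\phi$ vanishes. This will suffice. Indeed, let $P\supset JN$ be the parabolic subgroup attached to the union of the blocks, and put
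\[
\ii=\ft\oplus\bigoplus_\Delta\fv_\Delta\oplus\fu .
\]
This is a $\ft$-stable Lagrangian subspace of $\p$. We have $\phi(\fu,\p,\p)=0$, and distinct $\fv_\Delta$ commute. So $\phi$ vanishes on $\ii$.

\medskip
\noindent{\em 1) The block $\Delta=C\cup AC$.} Let $\s$ be the Lie algebra of the simply connected group with diagram $C$. By the isomorphism theorem there are two homomorphisms from this group to $G$, with commuting images, whose differentials satisfy $\psi_1(\s^\gamma)=\g^\gamma$ and $\psi_2(\s^\gamma)=\g^{-A\gamma}$. Their nonzero values on the simple root vectors can be chosen freely. Put $\psi=\psi_1+\psi_2$. For $\alpha\in C$, the coroot of $\alpha$ is sent to
\[
H_\alpha-H_{A\alpha}=2h_{\alpha+A\alpha}/(\alpha,\alpha)\in\ft .
\]
Hence the invariant form $B(\psi x,\psi y)$ vanishes on the Cartan subalgebra of $\s$. It is then zero, because $2B(\psi X,\psi Y)=B(\psi H,\psi H)$ for the $\mathfrak{sl}_2$-triple of each root. So $\psi(\s)$ is an isotropic subalgebra.

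Let $\fv_\Delta$ be the image under $\psi$ of the sum of all root spaces of $\s$. It is a graph over $\n_\Delta$, and it is $\ft$-stable since $\gamma=-A\gamma$ on $\ft$. The associated form has weights $\gamma+A\gamma$, and these are elementary only for simple $\gamma$. The corresponding coordinates are arbitrary nonzero elements, by the choice of $\psi_2$.

\medskip
\noindent{\em 2) An exceptional bond $\Delta=\{\alpha,\beta\}$.} On $\ft$ we have $\beta=m\alpha$ and $\alpha\neq0$. Number the positive roots of $\Delta$ so that $\gamma_i=i\alpha$ on $\ft$:
\[
\begin{array}{c|cccccc}
 &\gamma_1&\gamma_2&\gamma_3&\gamma_4&\gamma_5&\gamma_6\\ \hline
p=5&\alpha&\beta&\alpha+\beta&2\alpha+\beta&&\\
p=7&\alpha&3\alpha+2\beta&\beta&\alpha+\beta&2\alpha+\beta&3\alpha+\beta
\end{array}
\]
Write $X_i,Y_i$ for $X_{\gamma_i},Y_{\gamma_i}$. Let $\fv_\Delta$ be spanned by the vectors
\begin{equation}\label{witt}
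u_i=X_i+z_iY_{p-i},\qquad 1\leq i\leq p-1,\qquad z_{p-i}=-z_i\in k .
\end{equation}
This space is isotropic, and $u_i$ has weight $i\alpha$ under $\ft$. Its two coordinates are $z_1$ and $z_m$. Moreover $\phi(u_i,u_j,u_l)=0$ unless $i,j,l$ are distinct with sum divisible by $p$.

For $p=5$ there is no such triple of indices, and we are done. For $p=7$ there are two, and
\[
\phi(u_1,u_2,u_4)=-az_2+b'z_1z_4,\qquad \phi(u_3,u_5,u_6)=bz_2+a'z_1z_4,
\]
where
\[
a=\phi(X_1,X_4,Y_5),\quad a'=\phi(Y_1,Y_4,X_5),\quad b=\phi(X_3,X_6,Y_2),\quad b'=\phi(Y_3,Y_6,X_2).
\]
By (\ref{string}), $aa'=-2(\alpha,\alpha)$ and $bb'=-\frac12(\beta,\beta)=-\frac32(\alpha,\alpha)$. Thus $aa'+bb'=-\frac72(\alpha,\alpha)=0$. Taking $z_2=b'z_1z_4/a$ makes both expressions vanish, whatever the values of $z_1$ and $z_3=-z_4$.\qed

\begin{rem}
Take $z_1=1$ and $z_m=0$ in (\ref{witt}). The subalgebra $kh_{\alpha+2\beta}\oplus\fv_\Delta$ is then graded by $\deg\alpha=-1$, $\deg\beta=m+1$, with one line in each degree $-1,\dots,p-2$. One reads off from the table that $\ad u_1$ is injective in degrees $\geq0$. Choose a homogeneous basis with $[e_{-1},e_i]=(i+1)e_{i-1}$. Induction on $i+j$ gives $[e_i,e_j]=(j-i)e_{i+j}$, with $e_l=0$ for $l>p-2$. So this is the Witt algebra. Its embeddings in $\mathfrak{sp}_4$ for $p=5$ and in $G_2$ for $p=7$ are known (cf.\ [HS], [CE]).
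\end{rem}

\section{Manin triples: descent to a Levi quotient}

We keep the assumption $k=k_s$ until the last paragraph of this section. A Lagrangian subalgebra is called {\bf full} if it is conjugate to a standard one with support $\Sigma$. By Theorem 1 and (\ref{support}), one which is not full lies in a proper parabolic subalgebra.

\begin{prop}
If $G$ is not a torus, two full Lagrangian subalgebras $\ii,\ii'$ have nonzero intersection.
\end{prop}

\begin{proof}
We may assume that $k$ is algebraically closed. For each component $C$ of $\Sigma$, let $S_C$ be the simply connected cover of the corresponding factor of $G$, and $\s_C$ its Lie algebra. Let $\iota:\bigoplus\s_C\to\g$ be the natural map. Its kernel is central.

Suppose first that $\ii$ is standard. Its blocks cover $\Sigma$, so each component $C$ is of one of two sorts.

(a) $C$ is {\em tied} to another component $C'$. This means that there is an isomorphism $\tau:S_C\to S_{C'}$ such that $\iota(x+\tau x)\in\ii$ for all $x\in\s_C$.

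(b) $C$ is an exceptional bond. We then say that $C$ is {\em marked}. The algebra $\s_C$ is simple of dimension $2p$, and we identify it with its image in $\g$. The subalgebra $\ii$ contains the Lagrangian subspace $kh_{\alpha+2\beta}\oplus\fv_C$ of $\s_C$. The variety of Lagrangian subspaces of $\s_C$ has two connected components, called families. Scaling the $z_i$ to zero shows that our subspace is in the family of $kh_{\alpha+2\beta}\oplus\n_C$, which we call the distinguished family.

An isomorphism between two groups of the type occurring in (b) multiplies the form by a scalar. It is the product of an inner automorphism and an isomorphism respecting the frames, so it preserves the distinguished family. It follows that the description by (a) and (b) remains valid after conjugation. It therefore applies to both $\ii$ and $\ii'$.

Form the graph whose vertices are the components $C$ and whose edges are the ties of $\ii$ and of $\ii'$. Each vertex carries exactly one tie or mark of $\ii$, and exactly one of $\ii'$. A connected component $C_1,\dots,C_l$ of this graph is therefore an alternating cycle, or an alternating path with a mark at each end (two marks on $C_1$ if $l=1$). For $x_1\in\s_{C_1}$, let $x_j\in\s_{C_j}$ be its successive images under the isomorphisms $\tau$, and put $y=\iota(x_1+\dots+x_l)$. If $x_1$ is not central, then $y\neq0$.

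In the case of a path, transport to $\s_{C_1}$ the two Lagrangian subspaces given by the marks. They belong to the same family, so the dimension of their intersection has the parity of $p$, which is odd. For $x_1\neq0$ in this intersection, $y$ is a nonzero element of $\ii\cap\ii'$.

In the case of a cycle, going round it gives an automorphism $\theta$ of $S_{C_1}$, and $y\in\ii\cap\ii'$ whenever $\theta x_1=x_1$. By [St, Theorem 7.2], an automorphism of a connected linear algebraic group normalizes a Borel subgroup. Then $\theta$ acts on the Lie algebra of the toral quotient of this subgroup by permuting the basis of simple coroots. The fixed space of a linear map has dimension at least that of its fixed space in any stable subquotient. So $\dim\s_{C_1}^\theta$ is at least the number of orbits of a diagram automorphism on $C_1$. The centre of $\s_{C_1}$ is zero, except in type $A_{n-1}$ with $n$ divisible by $p$. In that case it is a line, and there are at least two orbits since $n\geq5$. So $\theta$ always fixes a noncentral $x_1$.
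\end{proof}

The next lemma is a one-sided form of [D, Th\'eor\`eme 3]. If $P\supset JN'$, the images of $J$, $N\cap P$ and $N'$ in $P/U$ form a frame $\bar F$.

\begin{lem}
Let $P\supset JN'$ be parabolic, and let $\ii,\ii'$ be Lagrangian subalgebras with $\ii'\subset\p$.

(i) One has $\fu\subset\ii'$, and $U$ normalizes $\ii'$. The pair $(\ii,\ii')$ is a Manin triple if and only if $\ii\cap\fu=0$ and $(\ii_P,\ii'_P)$ is a Manin triple.

(ii) If $\ii$ is $F$-standard, then $\ii_P$ is $\bar F$-standard, with the same $\ft$.

(iii) $\ii'$ is $F'$-standard if and only if $\ii'_P$ is $\bar F'$-standard, and then they have the same $\ft'$.
\end{lem}

\begin{proof}
We have $\fu=\p^\perp\subset\ii'^\perp=\ii'$, and $U$ acts trivially on $\p/\fu$. There is an exact sequence
\[
0\to\ii\cap\fu\to\ii\cap\ii'\to\ii_P\cap\ii'_P\to0,
\]
which gives (i). For (ii), $\ii_P$ contains $\ft$, and an element of $\ii\cap\p$ whose image lies in $\n'/\fu$ belongs to $\ii\cap\n'=0$. For (iii), let $\mathfrak l\supset\jj$ be the Levi factor of $\p$. Then $\ii'=(\ii'\cap\mathfrak l)\oplus\fu$ and $\p\cap\n\subset\mathfrak l$, and the assertion follows.
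\end{proof}

\noindent{\em Proof of Theorem 2.} We argue by induction on the semisimple rank, the case of a torus being trivial. By Proposition 1, after exchanging $\ii$ and $\ii'$ if necessary, there is a proper parabolic subgroup $P$ with $\ii'\subset\p$. By Lemma 6 (i) and induction, $(\ii_P,\ii'_P)$ is standard for a unique frame of $P/U$.

Lift this frame to a frame $F$ of $G$ with $JN'\subset P$. Then $\ii'$ is $F'$-standard, by Lemma 6 (iii). The space $\ii\cap\n'$ maps to zero in $\ii_P$, and $\ii\cap\fu=0$, so $\ii\cap\n'=0$. By Lemma 2, $n\ii$ is $F$-standard for some $n\in N'(k)$. Let $\bar n$ be the image of $n$ in $P/U$. Both $\ii_P$ and $\bar n\ii_P=(n\ii)_P$ are $\bar F$-standard, so $\bar n=1$ by the uniqueness in Lemma 2. Hence $n\in U$ and $n\ii'=\ii'$. The triple is therefore standard for $n^{-1}F$.

Now let $F$ be any frame for which the triple is standard. Since $\ft'\subset\p$, Lemma 1 gives $J\subset P$. Thus $\p$ is $J$-stable. It contains $\ii'$, which projects onto $\n'$, so it contains $\n'$, and $JN'\subset P$. By Lemma 6, $(\ii_P,\ii'_P)$ is $\bar F$-standard. This determines $\bar F$, hence the Borel subgroup $JN'$. Any other frame with the same property is therefore $nF$ for some $n\in N'(k)$. Then $\ii$ and $n^{-1}\ii$ are both $F$-standard, and $n=1$.

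Finally, let $k$ be arbitrary. The unique frame over $k_s$ attached to a triple defined over $k$ is Galois-stable. So it is defined over $k$.\qed

\section{Classification of Manin triples}

\subsection{The general case}

\begin{prop}
Let $k=k_s$. Let $\ii$ be $F$-standard and $\ii'$ be $F'$-standard. Then $(\ii,\ii')$ is a Manin triple if and only if $\ft\cap\ft'=0$.
\end{prop}

\begin{proof}
The condition is clearly necessary. For the converse we use induction on the semisimple rank, the case of a torus being trivial.

Let $2\rho$ be the sum of the positive roots. If $\ii$ has support $\Sigma$, then $2\rho$ vanishes on $\ft$. Indeed, in a block $C\cup AC$ each $\gamma+A\gamma$ vanishes on $\ft$, and in an exceptional bond each $\gamma_i+\gamma_{p-i}$ does. The same holds for $\ii'$ and $\ft'$. But $\jj=\ft\oplus\ft'$, and $2\rho(H_\alpha)=2$ for $\alpha\in\Sigma$. So one of the supports, say that of $\ii'$, is not the whole diagram.

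By (\ref{support}), $\ii'\subset\p$ for a proper parabolic subgroup $P\supset JN'$. By Lemma 6 (ii), (iii) and induction, $(\ii_P,\ii'_P)$ is a Manin triple. Since $\ii\cap\fu\subset\ii\cap\n'=0$, Lemma 6 (i) applies.
\end{proof}

\noindent{\em Proof of Theorem 3.} Over $k_s$, the first assertion follows from Theorem 1 and Proposition 2. The map $(\ii,\ii')\mapsto(\ft,\ft',c,c')$ involves no choices, so it commutes with $J$ and with the Galois group. The first assertion over $k$ follows by descent.

The frames defined over $k$ are all conjugate under $G(k)$ ([Bor], 20.5 and 20.9). So, by Theorem 2, every triple is conjugate to an $F$-standard one. By the uniqueness in Theorem 2, an element of $G(k)$ which conjugates two $F$-standard triples fixes $F$, and hence lies in $J(k)$. The same argument applies to $G^{ad}(k)$.\qed

\begin{rem}
Coordinates of the second kind can produce continuous moduli, even for fixed $\ft$ and $\ft'$. Let $k$ be algebraically closed with $p=5$, and let $G=Sp_4\times Sp_4$, with opposite forms on the two factors. Choose $\ft$ so that both bonds are exceptional. Let $\alpha,\tilde\alpha$ be the short simple roots, and let $\ft'$ be the Lagrangian plane through $h_{\alpha+\tilde\alpha}$ in the same family as $\ft$. Then $\ft'\neq\ft$, so $\ft\cap\ft'=0$ by parity. There are at least five coordinates, while $\dim J=4$.
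\end{rem}

\subsection{Ordinary triples and real triples}

\begin{lem}
The chains of a generalized Belavin--Drinfeld datum are paths, whose edges come alternately from $A$ and $A'$.
\end{lem}

\begin{proof}
Each vertex lies on at most one edge from $A$ and one from $A'$, so we need only exclude cycles, including those of length two. If $Z$ is the vertex set of a cycle, $\zeta=\sum_{\alpha\in Z}\alpha$ vanishes on $\ft$ and on $\ft'$, hence on $\jj$. The Dynkin diagram of $Z$ has a vertex $\alpha$ which is either isolated, or an end vertex not shorter than its neighbour. Then $\zeta(H_\alpha)$ is $2$ or $1$, a contradiction.
\end{proof}

Lemmas 5 and 7 show that the isometry condition and the exit condition, which are imposed in [D, D\'efinition 5], hold automatically for our data.

\medskip
\noindent{\em Proof of Theorem 4.} For an edge $e$, let $k_e$ be the fixed field of its stabilizer. The line which contains the corresponding coordinate descends to $k_e$. So the pairs $(c,c')$ defined over $k$ and having the given datum form a nonempty principal homogeneous set under $\prod k_e^*$, the product being over the Galois orbits of edges.

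The group $J^{ad}(k)$ consists of the Galois-equivariant maps $t:\Sigma\to k_s^*$. It multiplies the coordinate of the edge $\{\alpha,\beta\}$ by $(t_\alpha t_\beta)^{\pm1}$, the sign depending only on whether the edge comes from $A$ or $A'$. By Theorem 3 we must compute the cokernel of $J^{ad}(k)\to\prod k_e^*$. This map is a product over the Galois orbits of chains, and the signs do not affect its cokernel.

Let $\pi$ be a chain with $l$ vertices. If $K_\pi=k_\pi$, the corresponding factor is
\[
(t_1,\dots,t_l)\mapsto(t_1t_2,\dots,t_{l-1}t_l),\qquad t_j\in k_\pi^*,
\]
which is surjective. Otherwise the stabilizer reverses $\pi$. It cannot exchange an edge from $A$ with an edge from $A'$, so $l=2l'$ is even. The factor is then
\[
(K_\pi^*)^{l'}\to(K_\pi^*)^{l'-1}\times k_\pi^*,\qquad
(t_1,\dots,t_{l'})\mapsto(t_1t_2,\dots,t_{l'-1}t_{l'},\Nm t_{l'}).
\]
Its cokernel is $k_\pi^*/\Nm(K_\pi^*)$.\qed

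\begin{rem}
For $k=\R$ every triple is ordinary. A datum stable under complex conjugation gives exactly $2^s$ classes under $G^{ad}(\R)$, where $s$ is the number of chains, not reduced to a point, which conjugation reverses. If $G$ is a complex group regarded as a real one, $G(\R)\to G^{ad}(\R)$ is onto. We thus obtain the complete classification in the real setting of [D], for every Manin form. For example, in $\mathfrak{sl}_2(\C)$ with the imaginary part of the Killing form, the datum with $A\alpha=\bar\alpha$ gives two classes, with $\ii=\mathfrak{su}(2)$ and $\ii=\mathfrak{su}(1,1)$.
\end{rem}

\subsection{The Belavin--Drinfeld theorem in characteristic $p$}

Let $k$ be algebraically closed, and let $G_1$ be almost simple, with Manin form $B_1$ and associated Lie algebra $\g_1$. In operator form, the classical Yang--Baxter equation with symmetric part given by $B_1$ reads
\begin{equation}\label{CYBE}
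r+r^*=1,\qquad [rx,ry]=r([rx,y]+[x,ry]-[x,y]),\qquad x,y\in\g_1 .
\end{equation}
Give $\g=\g_1\oplus\g_1$ the form $B_1\oplus(-B_1)$, and let $\ii$ be the diagonal. The map $r\mapsto\ii'=\{(rx,rx-x)\mid x\in\g_1\}$ identifies the solutions of (\ref{CYBE}) with the Manin triples $(\ii,\ii')$ (cf.\ [S]).

The diagonal is standard exactly for the frames $(J_1\times J_1,\,N_1\times N_1',\,N_1'\times N_1)$, where $(J_1,N_1,N_1')$ is a frame of $G_1$. By Theorems 2 and 3, the $G_1$-classes of solutions therefore correspond to the $J_1$-orbits of pairs $(r_0,c')$, where
\[
r_0\in\mathrm{End}(\jj_1),\qquad r_0+r_0^*=1,\qquad \ft'=\{(r_0h,r_0h-h)\mid h\in\jj_1\},\qquad c'\in E'(\ft').
\]
A weight $(\alpha,-\beta)$ of the first kind vanishes on $\ft'$ if and only if $\alpha\circ r_0=\beta\circ(r_0-1)$. This is the equation of Belavin and Drinfeld for the Cartan part. By Lemmas 5 and 7, the pairs $(\alpha,\beta)$ with nonzero coordinate define a nilpotent isomorphism between two subdiagrams, and $J_1$ can scale these coordinates to $1$. So the solutions giving ordinary triples are those of the list in [BD].

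\begin{cor}
For $p\neq2,3$, every solution of (\ref{CYBE}) is conjugate to one in the Belavin--Drinfeld list, unless $p=5$ and $G_1$ has type $B_n$, $C_n$ ($n\geq2$) or $F_4$, or $p=7$ and $G_1$ has type $G_2$. In each of these cases there are other solutions.
\end{cor}

\begin{proof}
Outside these cases there is no weight of the second kind. In these cases, let $\mu$ be one. Then $h_\mu$ is nonzero and isotropic. Choose an isotropic $h'\in\jj_1$ with $B_1(h_\mu,h')=1$. Let $r_0$ act as $1$ on $h_\mu$, as $0$ on $h'$, and as $\frac12$ on their orthogonal. Then $r_0+r_0^*=1$ and $\mu\circ r_0=0$. So $(\mu,0)$ vanishes on $\ft'$, and the corresponding coordinate can be taken nonzero.
\end{proof}

\section{Manin triples in characteristics 3 and 2}

\subsection{Proof of Theorem 5 (i)}

The hypotheses pass to Levi quotients. Formulas (\ref{form}) and (\ref{string}), Lemmas 1 to 4 (with $m=1$), the injectivity in Theorem 1, (\ref{support}), (\ref{anti}) and Lemma 6 hold with the same proofs. We must redo the description of the blocks, the construction of $\fv_\Delta$, Proposition 1, and the step of Proposition 2 which excludes two full supports. The rest of the proofs of Theorems 1 to 3 is then unchanged.

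\medskip
\noindent{\em The blocks.} A bond $\{\alpha_1,\alpha_2\}$ is now exceptional if and only if $\nu=\alpha_1-\alpha_2$ vanishes on $\ft$. Its two roots then have the same partners. The weight $\nu$ is orthogonal to every simple root except the outside neighbours of the bond. As in Lemma 5, $\nu$ is orthogonal to $\Gamma$, so these neighbours are not in $\Gamma$. Nor can such a neighbour $\gamma$ lie in an exceptional bond $\{\gamma,\gamma'\}$. Indeed, the diagram has no cycles, so $\gamma'$ is not an outside neighbour, and we would have $(\nu,\gamma-\gamma')=(\nu,\gamma)\neq0$.

By (\ref{anti}), two distinct partners of one root have Cartan integer $2=-1$ in $k$. So they are joined, and they form an exceptional bond. In particular a root has at most two partners. Let $\gamma$ be a partner of the exceptional bond $\{\alpha_1,\alpha_2\}$, and let $\gamma'\in\Gamma$ be joined to $\gamma$. By (\ref{anti}), a partner of $\gamma'$ is equal or joined to $\alpha_1$. It lies in $\Gamma$, so it is $\alpha_1$ or $\alpha_2$. Hence $\gamma'$ is also a partner of the bond.

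An exceptional bond together with its partners therefore forms an {\em exceptional block}, of type $A_2$, $A_2+A_1$ or $A_2+A_2$. This block is not joined to the rest of $\Gamma$ or to any other exceptional block. On the rest of $\Gamma$ partners are unique, and they define a diagram automorphism $A$, by (\ref{anti}). There we keep the blocks $C\cup AC$ and their construction.

\medskip
\noindent{\em The construction for an exceptional block.} Denote the partners, if any, by $\gamma_j$. On $\ft$ we have
\[
\alpha_i=\gamma_1+\gamma_2=\alpha_1,\qquad \gamma_j=\alpha_1+\alpha_2=-\alpha_1,
\]
whenever these roots exist. A $\ft$-invariant alternating form $\omega$ on $\n_\Delta$ is thus an arbitrary pairing between two weight spaces, of dimensions $(2,1)$, $(2,2)$ or $(3,3)$ according to the type. Its graph splits in the same way as $\fv_+\oplus\fv_-$. For reasons of weight, $\phi$ vanishes on the graph if it vanishes on $\fv_+$ and on $\fv_-$.

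In the first two types this is automatic, and all entries of the pairing are coordinates. In the third, eight entries are coordinates, and the ninth is $z=\omega(X_{\gamma_1+\gamma_2},X_{\alpha_1+\alpha_2})$. Put $D=\det(\omega(X_{\alpha_i},X_{\gamma_j}))$. Let $a,a'$ be the two factors on the left of (\ref{string}) for the pair $(\alpha_1,\alpha_2)$, and $b,b'$ those for $(\gamma_1,\gamma_2)$. The two conditions are
\[
az+b'D=0,\qquad -bz+a'D=0 .
\]
Since $aa'+bb'=-\frac12((\alpha_1,\alpha_1)+(\gamma_1,\gamma_1))=0$, both hold for $z=-b'D/a$.

\medskip
\noindent{\em Two full subalgebras.} The independence of the simple roots makes $\iota$ injective. If neither subalgebra has an exceptional block, the graph of Proposition 1 consists of cycles. Any nonzero fixed vector of $\theta$ then gives a nonzero element of $\ii\cap\ii'$, and the argument with $2\rho$ in Proposition 2 is unchanged.

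Otherwise, for each component $C=\{\alpha_1,\alpha_2\}$ of type $A_2$, put $\zeta_C=h_{\alpha_1-\alpha_2}$. All roots vanish on $\zeta_C$, so $G$ fixes it. Mark $C$ for $\ii$ if it is an exceptional bond for $\ft$, in which case $\zeta_C\in\ft$. If it is not, it lies in a block $C\cup AC$, and $\zeta_C\pm\zeta_{AC}\in\ft$ for a suitable sign. Do the same for $\ii'$. The alternating path starting from a mark ends at a mark. A sum $\sum\pm\zeta_C$ along this path then lies in $\ft\cap\ft'$. It is nonzero by independence, and it is fixed by $G$. This gives both Proposition 1 and the required step of Proposition 2.\qed

\subsection{Proof of Theorem 5 (ii)}

Let $p$ be $2$ or $3$, and $k=\mathbb F_p((t))$. Let $\mathcal D$ be the cyclic division algebra of degree $p$ generated by $h,u$, with
\[
h^p-h=1,\qquad u^p=t,\qquad [h,u]=u .
\]
The eigenspaces of $\ad h$ are the spaces $\mathcal D_i=k[h]u^i$, for $i$ modulo $p$.

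For $p=2$, take $G=GL_1(\mathcal D)$, and let $B$ be the polar form of the reduced norm. It is nondegenerate, invariant and alternating, and $\mathcal D_0$ is orthogonal to $\mathcal D_1$. The planes $\langle h,u\rangle$ and $\langle h+1,hu\rangle$ are complementary isotropic subalgebras.

For $p=3$, let $G$ be the quotient, by the diagonal scalars, of the group of pairs in $GL_1(\mathcal D)^2$ with equal reduced norms. It is connected and semisimple, and
\[
\Lie G=\{(x,y)\in\mathcal D^2\mid \Trd x=\Trd y\}/k(1,1).
\]
This space has dimension 16, and $\Trd(xx')-\Trd(yy')$ is a nondegenerate invariant form on it. Let $\ii$ be the image of the diagonal, a Lagrangian subalgebra.

The trace form puts the isotropic spaces $\mathcal D_1$ and $\mathcal D_{-1}$ in duality. Choose $x_0\in\mathcal D_1$ and $y_0\in\mathcal D_{-1}$ with $\Trd(x_0y_0)\neq0$, and put
\[
V=kx_0\oplus(x_0^\perp\cap\mathcal D_{-1}),\qquad V'=ky_0\oplus(y_0^\perp\cap\mathcal D_1).
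\]
These spaces are isotropic, and $V\oplus V'=\mathcal D_1\oplus\mathcal D_{-1}$. They have bases of weights $(1,-1,-1)$ and $(-1,1,1)$ under $\ad h$. The sums of these weights are nonzero, so $\phi$ vanishes on $V$ and on $V'$.

Let $\ii'$ be spanned by $(1,0)$, $(h,-h)$ and $V\times V'$. As $\Trd 1=\Trd h=0$, this is an isotropic subspace of $\Lie G$, of dimension 8. It is stable under $(h,-h)$, and $(1,0)$ is central. So $\phi$ vanishes on $\ii'$, which is a Lagrangian subalgebra. An element $(\lambda+\lambda'h+v,\,-\lambda'h+v')$ of $\ii\cap\ii'$ satisfies $\lambda+2\lambda'h+v-v'=0$, hence is zero. Thus $(\ii,\ii')$ is a Manin triple.

In both cases $G^{ad}$ is a power of $PGL_1(\mathcal D)$. This group is anisotropic, so $G$ is not quasi-split.\qed

\section*{References}
\begin{description}
\item[{[AJ]}] ANDRUSKIEWITSCH N., JANCSA P., {\em On simple real Lie bialgebras}, arXiv:math/0210261.
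\item[{[AP]}] ALSAODY S., PIANZOLA A., {\em On the classification of Lie bialgebras by cohomological means}, arXiv:1810.05288.
\item[{[BD]}] BELAVIN A., DRINFELD V., {\em Triangle equations and simple Lie algebras}, Mathematical Physics Reviews 4 (1984), 93--165.
\item[{[Bor]}] BOREL A., {\em Linear algebraic groups}, second edition, Graduate Texts in Math.\ 126, Springer, 1991.
\item[{[CE]}] CASTILLO-RAMIREZ A., ELDUQUE A., {\em Some special features of Cayley algebras, and $G_2$, in low characteristics}, arXiv:1503.05529.
\item[{[D]}] DELORME P., {\em Classification des triples de Manin pour les alg\`ebres de Lie r\'eductives complexes}, J.\ Algebra 246 (2001), 97--174. Statements are cited from the preprint arXiv:math/0003123.
\item[{[EL]}] EVENS S., LU J.-H., {\em On the variety of Lagrangian subalgebras, I and II}, arXiv:math/9909005 and math/0409236.
\item[{[HS]}] HERPEL S., STEWART D., {\em Maximal subalgebras of Cartan type in the exceptional Lie algebras}, arXiv:1409.3861.
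\item[{[K]}] KAROLINSKY E., {\em A classification of Poisson homogeneous spaces of complex reductive Poisson-Lie groups}, arXiv:math/9901073.
\item[{[KKPS]}] KADETS B., KAROLINSKY E., POP I., STOLIN A., {\em Classification of quantum groups and Belavin-Drinfeld cohomologies}, arXiv:1303.4046.
\item[{[Ko]}] KOSTANT B., {\em Lie algebra cohomology and the generalized Borel-Weil theorem}, Ann.\ of Math.\ 74 (1961), 329--387.
\item[{[KPS]}] KAROLINSKY E., PIANZOLA A., STOLIN A., {\em Classification of quantum groups via Galois cohomology}, arXiv:1806.05640.
\item[{[LWX]}] LIU Z.-J., WEINSTEIN A., XU P., {\em Manin triples for Lie bialgebroids}, J.\ Differential Geom.\ 45 (1997), 547--574.
\item[{[P]}] PANOV A., {\em Manin triples of real simple Lie algebras, Parts 1 and 2}, arXiv:math/9904156 and math/9905028.
\item[{[PS]}] PIANZOLA A., STOLIN A., {\em Belavin-Drinfeld quantum groups and Lie bialgebras: Galois cohomology considerations}, arXiv:1605.09708.
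\item[{[S]}] SEMENOV-TIAN-SHANSKY M., {\em What is a classical $r$-matrix?}, Funct.\ Anal.\ Appl.\ 17 (1983), 259--272.
\item[{[St]}] STEINBERG R., {\em Endomorphisms of linear algebraic groups}, Mem.\ Amer.\ Math.\ Soc.\ 80, 1968.
\end{description}

\end{document}
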